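# A short proof of the PIR capacity theorems for non-replicated databases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banawan and Ulukus studied private information retrieval (PIR) when the messages are the vertices of a regular graph and each edge is a server storing its two endpoints. They proved a general upper bound on the capacity and determined the capacity of cycles and complete graphs. We give a short, self-contained proof of all three results. The upper bound follows from two entropy inequalities, with no symmetrization or graph reduction. Both lower bounds come from one explicit scheme. Changing its coefficients gives the capacity of every connected regular graph.

## 1. The theorem

Let $G$ be a simple $R$-regular graph, $R\ge1$, with vertices $1,\dots,K$ and $N=KR/2$ edges. The messages $W=(W_1,\dots,W_K)$ are independent and uniform on $\mathbb F_q^L$. Each edge $e=\{u,v\}$ is a server storing $W_u$ and $W_v$. Entropies are in base $q$.

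To retrieve $W_\theta$, the user sends random queries $Q=(Q_e)_e$, independent of $W$. Server $e$ returns an answer $A_e$, which is a function of $Q_e$ and its two messages. Write $A=(A_e)_e$. There are two requirements.

* **Reliability:** $H(W_\theta\mid Q,A)=0$ for every $\theta$.
* **Privacy:** for each $e$, the law of $(Q_e,A_e,W)$ does not depend on $\theta$.

The download is $D=\sum_e H(A_e)$. The capacity $C(G)$ is the supremum of the rate $L/D$ over all $L$ and all schemes.

The *spread* $\delta$ of $G$ is defined in [1] by the following reduction. Start at vertex $1$. List the edges at the current vertex, discard that vertex and all but one of its neighbours, move to the surviving neighbour, and repeat. The spread is the largest number of edges that can be listed. Each listed edge reaches a new vertex, so
$$\delta\le K-1 .$$
This is the only property of $\delta$ that we use.

**Theorem 1** (Banawan and Ulukus [1, Theorems 1–3]).

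* **(a)** $\displaystyle C(G)\le\min\Big\{\frac RN,\ \frac1{1+\delta/R}\Big\}$.
* **(b)** If $G$ is a cycle, then $C(G)=\dfrac2{K+1}$.
* **(c)** If $G$ is complete, then $C(G)=\min\Big\{\dfrac2K,\dfrac12\Big\}$.

In [1] the field is assumed to be sufficiently large. We prove the theorem for every $q$, and we prove (a) with $K-1$ in place of $\delta$.

## 2. Previous proofs and what is new

**Upper bounds.** The proof in [1] assumes, by an appeal to time-sharing, that the scheme is symmetric across servers. That step needs justification for graphs without suitable automorphisms. The proof then applies the chain rule along the graph reduction.

Sadeh, Gu and Tamo [2] study systems with two copies of each message. In that setting they prove inequality (1) below without symmetry [2, Lemma 3], following [1, Lemma 1], and sum it over messages as in Raviv, Tamo and Yaakobi [3]. For cycles this gives only $2/K$. Their proof of the sharp bound $2/(K+1)$ [2, Theorem 9] uses the chain rule along a Hamiltonian path together with a separately proved symmetrization lemma.

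**Cycles.** The scheme of [1] compresses the Sun–Jafar queries and repeats the construction for every pair of servers. It has $L=2K(K-1)$, and decodability is argued by counting equations, up to a shuffling of indices. Keramaati and Salehkalaibar [4] attain the same rate with $L=1$ by letting the amount downloaded be random. We rely on the account of that result in [5], which lists it as the state of the art for cycles. For servers arranged in a path, Kong et al. [6, Construction 1] give an optimal scheme with $L=2$.

**Complete graphs.** The scheme of [1] downloads one weighted sum from each server and reuses a single symbol of each undesired message. Its $K(K-1)$ coefficients must be chosen in a large prime field so that a $\binom K2\times(2K-2)$ matrix has full rank for every $\theta$.

**What is new.** We keep the two basic entropy arguments of [1, 2] and the reuse of undesired symbols from [1]. The following observations remove the remaining machinery.

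1. *The graph reduction is unnecessary.* For $R\ge3$, the bound $R/N$ already implies the spread bound.
2. *Symmetrization is unnecessary.* For a cycle, it suffices to add the chain-rule bounds for the two directions of travel. A related pairing of entropy terms appears in [7], for weaker privacy requirements.
3. *The cycle needs no separate construction.* The one-sum-per-server scheme is optimal once one fixed server returns its two symbols separately. There is no compression, repetition or random download. The result can also be viewed as the path scheme of [6] with its two end servers merged.
4. *The complete graph needs no search for coefficients.* One constant and a three-term identity replace the rank condition.

Sections 3 and 4 are the entire proof of Theorem 1, and use only basic properties of entropy. Section 5 extends the exact formula to all connected regular graphs, which to our knowledge is also new.

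## 3. The upper bound

Since $N/R=K/2$ and $\delta\le K-1$, part (a) follows from
$$
\frac DL\ \ge\ \frac K2
\qquad\text{and}\qquad
\frac DL\ \ge\ 1+\frac{K-1}{R}. \tag{$*$}
$$

Let $W_{-v}$ denote all messages except $W_v$, and put
$$h(e,v)=H(A_e\mid Q,W_{-v}).$$
The queries are independent of $W$, and $A_e$ depends on $Q$ only through $Q_e$. Hence $h(e,v)=H(A_e\mid Q_e,W_{-v})$. By privacy, **$h(e,v)$ does not depend on $\theta$**. Also, $h(e,v)=0$ unless $v\in e$.

Taking $\theta=v$, reliability and subadditivity give
$$
L=H(W_v\mid Q,W_{-v})\le H(A\mid Q,W_{-v})\le\sum_{e\ni v}h(e,v). \tag{1}
$$
Sum over $v$ and use $h(e,v)\le H(A_e)$. Each edge is counted twice, so $KL\le2D$. This is the first bound in $(*)$.

If $R\ge3$, then $K\ge4$, and the second bound follows from the first:
$$1+\frac{K-1}R\le\frac{K+2}3\le\frac K2 .$$

Now let $R\le2$ and let $G$ be connected, so that $G$ is a single edge or a cycle. Fix $\theta$. Let $\theta=v_0,v_1,\dots,v_{K-1}$ be a path through all the vertices, with edges $e_i=\{v_{i-1},v_i\}$. By reliability and the chain rule,
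$$
\begin{aligned}
D\ \ge\ H(A\mid Q)\ &\ge\ H(W_\theta,A_{e_1},\dots,A_{e_{K-1}}\mid Q)\\
&=\ L+\sum_{i=1}^{K-1}H(A_{e_i}\mid Q,W_\theta,A_{e_1},\dots,A_{e_{i-1}})\\
&\ge\ L+\sum_{i=1}^{K-1}h(e_i,v_i).
\end{aligned}\tag{2}
$$
The last step holds because $W_\theta,A_{e_1},\dots,A_{e_{i-1}}$ are functions of $(Q,W_{-v_i})$.

There are exactly $R$ such paths: one for an edge, and one in each direction for a cycle. Together they enter every $v\ne\theta$ once through each of its edges. Adding (2) over these paths and applying (1) gives
$$RD\ \ge\ RL+(K-1)L,$$
which is the second bound in $(*)$.

If $R\le 2$ and $G$ has $c>1$ components, run the same argument in each component. Choose $\theta$ in that component, and condition in (2) also on all messages outside it. The outside answers are then determined, so $D$ may be replaced by the download from that component. Summing over components gives $RD\ge cRL+(K-c)L\ge RL+(K-1)L$.

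This proves (a). Setting $R=2$ and $R=K-1$ in $(*)$ gives the upper bounds in (b) and (c). ∎

## 4. The scheme

Let $G$ be connected. Take $L=R$ and write $W_v=(W_v(i))_{i\in\mathbb Z_R}$. Fix a public nonzero field element $c_e$ for each edge $e$.

**Queries.** The user draws $r_1,\dots,r_K$ independently and uniformly from $\mathbb Z_R$, and fixes a bijection $j$ from the $R$ edges at $\theta$ to $\mathbb Z_R$. For $v\in e$, put
$$
i(e,v)=\begin{cases}r_v+j(e)&\text{if }v=\theta,\\ r_v&\text{otherwise.}\end{cases}
$$
Server $e=\{u,v\}$, where $u<v$, receives the pair $(i(e,u),i(e,v))$.

**Answers.** The server returns
$$W_u(i(e,u))-c_e\,W_v(i(e,v)).$$
If $R\le2$, one server, fixed in advance independently of $\theta$, instead returns its two requested symbols separately.

**Privacy.** For every $\theta$, the query to $e$ is a translate of $(r_u,r_v)$. It is therefore uniform on $\mathbb Z_R^2$ and independent of $W$. The answer is a fixed function of the query and $W$, so privacy holds.

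**Decoding.** For $v\ne\theta$, the only symbol of $W_v$ that is used is $x_v=W_v(r_v)$. Each answer lets the user compute either of its two symbols from the other. Hence **it suffices to find one $x_v$ in each component of $G-\theta$**. The other $x_v$ then follow along edges, and the $R$ edges at $\theta$ give all $R$ symbols of $W_\theta$.

*Cycles and the single edge.* Take all $c_e=1$. The graph $G-\theta$ is connected. The special server has an endpoint $v\ne\theta$, and it returns $x_v$. The user downloads $N+1$ symbols, so $C(G)\ge R/(N+1)$. This equals $2/(K+1)$ for a cycle and $1/2$ for a single edge. It proves (b), and also (c) for $K=2,3$.

*Complete graphs with $K\ge4$.* Take all $c_e$ equal to one element $\alpha\notin\{0,1\}$. (If $q=2$, double $L$ and read pairs of bits as symbols of $\mathbb F_4$.) The graph $G-\theta$ is connected and contains a triangle $u<v<w$. From its three answers the user computes
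$$
(x_u-\alpha x_v)+\alpha\,(x_v-\alpha x_w)-(x_u-\alpha x_w)=\alpha(1-\alpha)\,x_w ,
$$
and hence $x_w$. The user downloads $N$ symbols, so $C(G)\ge R/N=2/K$.

This completes the proof of Theorem 1. ∎

**Example.** Take a triangle with two-bit messages $a,b,c$. In each message, subscript $0$ denotes the privately chosen random position and subscript $1$ denotes the other. The answers are as follows.

| Desired message | Server $\{a,b\}$ | Server $\{b,c\}$ | Server $\{a,c\}$ |
|---|---|---|---|
| $a$ | $a_0,\ b_0$ | $b_0+c_0$ | $a_1+c_0$ |
| $b$ | $a_0,\ b_0$ | $b_1+c_0$ | $a_0+c_0$ |
| $c$ | $a_0,\ b_0$ | $b_0+c_0$ | $a_0+c_1$ |

The user recovers 2 bits from 4. The corresponding scheme in [1] recovers 12 bits from 24.

**Remark.** The proof also covers two common variants of the model. If reliability is relaxed to $H(W_\theta\mid Q,A)=o(L)$, then (1) and (2) each lose only $o(L)$. If the download is measured by $\sum_eH(A_e\mid Q_e)$, then Section 3 applies with $H(A_e\mid Q_e)$ in place of $H(A_e)$. Theorem 1 therefore holds in both variants.

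## 5. The same scheme is optimal for every connected regular graph

This section is not needed for Theorem 1.

**Theorem 2.** For every connected simple $R$-regular graph $G$ and every $q$,
$$
C(G)=\min\Big\{\frac RN,\ \frac1{1+(K-1)/R}\Big\}
=\begin{cases}1/2,&R=1,\\ 2/(K+1),&R=2,\\ 2/K,&R\ge3.\end{cases}
$$

*Proof.* It remains only to achieve the rate $R/N$ when $R\ge3$. Choose $m$ with $q^m\ge2^N$, and read blocks of $m$ message symbols as elements of $\mathbb F_{q^m}$. This does not affect the rate. Let $\alpha$ generate $\mathbb F_{q^m}^{\times}$. Number the edges $0,\dots,N-1$, and run the scheme of Section 4 with coefficient $\alpha^{2^t}$ on edge $t$.

Every component of $G-\theta$ has minimum degree at least $2$, so it contains a cycle. Walk once around this cycle, starting at a vertex $v$. The answer on edge $t$ expresses the next symbol as $\alpha^{\pm2^t}$ times the previous one, plus a known quantity. On returning to $v$, the user has an equation
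$$x_v=\alpha^s x_v+y,$$
where $y$ is known and $s=\sum\pm2^t$, summed over the edges of the cycle.

The largest power of two in this sum exceeds the total of the others, so $s\ne0$. The cycle omits the edges at $\theta$, so $|s|<2^N-1\le q^m-1$. Thus $\alpha^s\ne1$, and $x_v=y/(1-\alpha^s)$. The user has found one symbol in each component of $G-\theta$ and can decode. ∎

The decoding step is the familiar fact that an unbalanced cycle in a gain graph gives a nonsingular linear system [8]. Weighted cycles also appear in the analysis of colluding servers in [3].

Remark 1 of [1] points to the dependence of its upper bound on the structure of the graph, through the spread. Theorem 2 shows that, for connected simple regular graphs, the capacity itself depends only on $K$ and $R$.

## References

[1] K. Banawan and S. Ulukus, *Private information retrieval from non-replicated databases*, arXiv:1901.00004, 2019.

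[2] B. Sadeh, Y. Gu and I. Tamo, *Bounds on the capacity of PIR over graphs*, arXiv:2105.07704, 2021.

[3] N. Raviv, I. Tamo and E. Yaakobi, *Private information retrieval in graph-based replication systems*, IEEE Trans. Inform. Theory 66(6), 2020; arXiv:1812.01566.

[4] S. Keramaati and S. Salehkalaibar, *Private information retrieval from non-replicated databases with optimal message size*, Iran Workshop on Communication and Information Theory (IWCIT), 2020.

[5] V. Shanbhag and P. Krishnan, *Private information retrieval for graph-based replication with minimal subpacketization*, arXiv:2601.09957, 2026.

[6] X. Kong, S. Meel, T. J. Maranzatto, I. Tamo and S. Ulukus, *New capacity bounds for PIR on graph and multigraph-based replicated storage*, arXiv:2504.20888, 2025.

[7] M. Nomeir, S. Meel and S. Ulukus, *Private information retrieval with arbitrary privacy requirements: introduction and capacity results*, arXiv:2609.15875, 2026.

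[8] T. Zaslavsky, *Biased graphs IV: geometrical realizations*, J. Combin. Theory Ser. B 89 (2003), 231–297.
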